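\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}.\hspace{2mm}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\eps}{\epsilon}
\newcommand{\ZF}{\mathrm{ZF}^{-}}
\newcommand{\Ztwo}{\mathrm{Z}_{2}}
\newcommand{\Ae}{\mathrm{A}\eps}
\newcommand{\first}{\mathrm{first}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title{Exact bounds on Hilbert's Ansatz for analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what Hilbert's substitution rule does in full second order arithmetic when epsilon terms with set parameters are replaced by functionals. A single critical formula already has no correct computable solution. Continued through the ordinals, the unmodified process always terminates, and the supremum of its lengths is the limit of the least $\Sigma_{n}$-admissible ordinals.
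\end{abstract}

The {\it epsilon substitution method\/} goes back to Hilbert \cite{H23}. One writes $F(\eps x.F)$ for $\exists xF(x)$, so that a proof comes to rest on finitely many {\it critical formulas\/} $F(t)\to F(\eps x.F)$. One then looks for a {\it solution}, that is, for values of the epsilon terms which make all these formulas true. Hilbert's Ansatz begins with the value $0$ everywhere. At each step it repairs one false critical formula and forgets the values of higher rank, which the repair may have spoiled. The resulting sequence $S^{0},S^{1},\ldots$ is the {\it H-process}.

Ackermann \cite{Ack} proved that the process terminates for first order arithmetic. The method was later extended to elementary analysis \cite{MTB} and to jump hierarchies \cite{A02}. With additional ordinal or historical data it was extended to theories of inductive definitions \cite{A03,A06,Tow}. Arai \cite{A10} showed that, for arithmetic, jump hierarchies and several theories of non-monotonic inductive definitions, the length of the process is computable by recursion up to the proof-theoretic ordinal.

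The method was designed, however, for {\it analysis}, i.e., for full second order arithmetic $\Ztwo$. Hilbert \cite{H30} believed that only an arithmetical finiteness theorem was missing. The obstacle is that a set parameter of an epsilon term can be replaced by a set term of any complexity, which destroys the ordering by rank. In a letter to Bernays, quoted in \cite[\S 3.5]{Zach}, Ackermann proposed to give substitutions to the {\it ground types\/} with free second order variables themselves.

We take this proposal literally. A ground type, such as $\eps x.(x\in X)$, is replaced by a functional on numbers and sets. Ranks are those of the ground types, and the rule of the process is left as it is. We ask whether this process terminates, and how long it takes.

Call a substitution {\it correct\/} if each value it assigns is a witness, and the least witness in the case of numbers. This is the invariant of the H-process used in \cite{Ack,MTB,Tow}. Our first result shows that the finiteness theorem fails in this setting.

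\begin{theorem}\label{th:finite}
\begin{enumerate}
\item\label{th:finite.1}
There is a single critical formula $K$, whose only ground type is $\eps x.(x\in X)$, with the following property. Every correct solution of $K$ replaces this ground type by a discontinuous functional, and the values it gives to closed terms compute the set of true sentences of first order arithmetic.
\item\label{th:finite.2}
There is a finite set of critical formulas such that no correct solution gives a hyperarithmetical assignment of values to the closed number terms.
\end{enumerate}
\end{theorem}

So no rule for choosing, erasing or backtracking can reach a correct solution of $K$ by finitely many finite repairs. We therefore let the process go on, keeping at a limit stage the values which have become permanent. Let $H(Cr)$ denote the ordinal stage at which the process for a finite sequence $Cr$ of critical formulas reaches a solution.

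Let $\ZF$ be Zermelo--Fraenkel set theory with the collection schema and without the power set axiom. For a finite set $\Gamma$ of its axioms let $h(\Gamma)$ be the least height of a transitive model of $\Gamma$, and put
\[
\sigma:=\sup\{h(\Gamma):\Gamma\subseteq\ZF\mbox{ finite}\}.
\]
Each $\Gamma$ holds in every $\Sigma_{n}$-admissible $L_{\alpha}$ ($\alpha>\omega$) once $n$ is large. Conversely, the constructible sets of a transitive model of a large enough $\Gamma$ form such an $L_{\alpha}$. Hence $\sigma$ is the limit, as $n\to\infty$, of the least $\Sigma_{n}$-admissible ordinals above $\omega$.

\begin{theorem}\label{th:main}
For every finite sequence $Cr$ of critical formulas of analysis the H-process terminates, and $H(Cr)<\sigma$. The bound is exact:
\[
\sup_{Cr}H(Cr)=\sigma .
\]
\end{theorem}

The classical process finds witnesses for the $\Sigma^{0}_{1}$-theorems of arithmetic. The process for analysis turns out to find witnesses for the $\Sigma^{1}_{2}$-theorems of $\Ztwo$ (Theorem \ref{th:witness}), and this gives the lower bound.

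Our termination proof adapts Mints' continuity argument \cite{M82,MTB}, with sets in the role of finite objects. The formula $K$ was suggested by Grilliot's way of obtaining a number quantifier from a discontinuity \cite{Gri} and by Escard\'o's test for discontinuity \cite{Esc}. Those arguments use bounded search, which is not available here. The transfinite update procedures of Aschieri \cite{Asch} are a different notion: their ranks are transfinite, but their runs are finite.

The theorems concern substitutions whose values depend on a set, and not on an expression for it. They do not exclude finite processes which, as in \cite{MTB}, index values by expressions. Nor do they give a constructive consistency proof.

\section{Second order arithmetic: Hilbert's Ansatz}\label{sec:process}

In this section we define the process and prove the upper bound.

\subsection{The H-process}

There are number variables $x,y,k,m,n,\ldots$ and set variables $X,Y,\ldots$

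\begin{definition}\label{df:expr}
{\rm Number terms, set terms and formulas, together called {\it expressions}, are generated as follows.
\begin{enumerate}
\item Variables are terms of their sort. $0$ and $1$ are number terms, and number terms are closed under $+$, $\cdot$ and cut-off subtraction $\dotminus$.
\item If $s,t$ are number terms and $T$ is a set term, then $s=t$, $s<t$ and $t\in T$ are formulas. Formulas are closed under the propositional connectives.
\item If $A$ is a formula, then the {\it abstract\/} $\{x:A\}$ is a set term, in which $x$ is bound.
\item Let $F(\xi,\vec z)$ be a formula whose free variables are among the distinct variables $\xi,\vec z$ of either sort. Then there is a function symbol $\eps_{F}$, called a {\it ground type}, with arguments of the sorts of $\vec z$ and values of the sort of $\xi$.
\end{enumerate}
The {\it rank\/} of $\eps_{F}$ is one more than the largest rank of a ground type occurring in $F$. It is $1$ if there is none.}
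\end{definition}

The term $\eps_{F}(\vec s)$ stands for $\eps\xi.F(\xi,\vec s)$, and the list $\xi,\vec z$ is regarded as part of the symbol. The {\it critical formulas belonging to\/} $\eps_{F}$ are, according to the sort of $\xi$,
\begin{eqnarray}
F(t,\vec s) & \to & \eps_{F}(\vec s)\leq t\ \land\ F(\eps_{F}(\vec s),\vec s), \label{eq:cr0}\\
F(T,\vec s) & \to & F(\eps_{F}(\vec s),\vec s). \label{eq:cr1}
\end{eqnarray}
No restriction is put on $t$, $T$ and $\vec s$. Thus (\ref{eq:cr1}) includes impredicative comprehension.

A {\it canonical term\/} is a ground type applied to a tuple $\vec a$ of natural numbers and subsets of $\omega$. A {\it substitution\/} $S$ is a function which assigns values of the right sort to some canonical terms. Its elements $(p,v)$ are called {\it entries}. The rank of an entry is the rank of its ground type, and $S_{\leq r}$, $S_{<r}$ are the parts of $S$ of rank $\leq r$, $<r$.

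Canonical terms outside $dom(S)$ receive the default value $0$ or $\emptyset$. In this way $S$ defines a structure $\M_{S}$ with domains $\omega$ and $\mathcal{P}(\omega)$, in which abstracts have their usual meaning. For a closed expression $E$, possibly with numbers and sets as parameters, $|E|_{S}$ is its value in $\M_{S}$. We write $S\models A$ if $A$ is true in $\M_{S}$.

Let $D(E,S)$ be the set of canonical terms consulted in evaluating $E$. That is,
\[
D(\eps_{F}(\vec s),S)=\{\eps_{F}(|\vec s|_{S})\}\cup\bigcup_{i}D(s_{i},S),
\qquad
D(\{x:A\},S)=\bigcup_{n\in\omega}D(A(n),S),
\]
and in the other cases $D(E,S)$ is the union of the sets for the immediate parts of $E$. Induction on $E$ shows:
\begin{equation}\label{eq:local}
\mbox{if $S'$ and $S$ have the same entries on $D(E,S)$, then $|E|_{S'}=|E|_{S}$.}
\end{equation}
In particular, if $\eps_{F}$ has rank $r$, then the truth of $F(v,\vec a)$ depends only on $S_{<r}$.

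\begin{definition}
{\rm $S$ is {\it correct\/} if $S\models F(v,\vec a)$ for every entry $(\eps_{F}(\vec a),v)\in S$, and, when $v$ is a number, it is the least number with this property.}
\end{definition}

Fix a finite sequence $Cr$ of closed critical formulas without parameters. $S$ is a {\it solution\/} if all of them are true under $S$.

Suppose that $S$ is correct and is not a solution. Take the first false formula in $Cr$, say (\ref{eq:cr0}) or (\ref{eq:cr1}), and put $p=\eps_{F}(|\vec s|_{S})$. In case (\ref{eq:cr0}) let $v$ be the least number such that $S\models F(v,|\vec s|_{S})$. In case (\ref{eq:cr1}) let $v=|T|_{S}$. We call $(p,v)$ the {\it H-entry\/} of $S$. If its rank is $r$, let
\[
S^{+}:=S_{\leq r}\cup\{(p,v)\}.
\]
The customary preference for false formulas of least rank is obtained by ordering $Cr$ suitably.

\begin{lemma}\label{lem:step}
We have $p\notin dom(S)$, and $S^{+}$ is a correct substitution.
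\end{lemma}
\begin{proof}
If $p$ had an entry, its correctness would make the chosen critical formula true. The correctness of an entry of rank $\leq r$, including the new one, depends only on the entries of rank $<r$. These are unchanged.
\end{proof}

\begin{definition}\label{df:process}
{\rm The {\it H-process\/} for $Cr$ is defined, until a solution appears, by $S^{0}=\emptyset$, $S^{\alpha+1}=(S^{\alpha})^{+}$, and
\[
S^{\lambda}=\bigcup_{\alpha<\lambda}\ \bigcap_{\alpha\leq\beta<\lambda}S^{\beta}
\qquad\mbox{for limit }\lambda .
\]
$H(Cr)$ is the stage at which a solution appears.}
\end{definition}

When no set terms occur, this is Ackermann's process and $H(Cr)$ is finite.

\begin{lemma}\label{lem:correct}
Each $S^{\alpha}$ is a correct substitution.
\end{lemma}
\begin{proof}
By induction on $\alpha$. The successor case is Lemma \ref{lem:step}. Let $\lambda$ be a limit. Only finitely many ranks occur, so there is a least rank $r$ which is added cofinally often below $\lambda$. From some $\alpha_{0}<\lambda$ on, no entry of smaller rank is added. For $\alpha_{0}\leq\alpha<\lambda$ the part $S^{\alpha}_{<r}$ is then constant and $S^{\alpha}_{\leq r}$ increases, while the entries of rank $>r$ are erased cofinally often. Hence
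\[
S^{\lambda}=\bigcup_{\alpha_{0}\leq\alpha<\lambda}S^{\alpha}_{\leq r}.
\]
Each of these entries is correct in some $S^{\alpha}$ with $S^{\alpha}_{<r}=S^{\lambda}_{<r}$, and so in $S^{\lambda}$.
\end{proof}

\subsection{Termination proof}

To bound the length, we prove termination inside $\ZF$, separately for each $Cr$. There the entries of low rank might accumulate to a proper class. So we also allow definable classes as substitutions.

For a fixed expression $E$, the value $|E|_{S}$ and the set $D(E,S)$ exist by separation and replacement, even if $S$ is a class. Let $D(S)$ be the union of the sets $D(A,S)$ for $A$ in $Cr$ and, if the H-entry is $(\eps_{F}(\vec a),v)$ with $v$ a number, of the sets $D(F(n,\vec a),S)$ for $n\leq v$. By (\ref{eq:local}), if two correct substitutions $S,S'$ have the same entries on $D(S)$, then either both are solutions or they have the same H-entry.

Let $r\geq1$, and let $Q$ be a correct substitution, possibly a class, whose entries have rank $<r$. The {\it $r$-process over\/} $Q$ starts from $Q$ and follows the clauses of Definition \ref{df:process}. It {\it halts\/} at the first stage which is a solution or has an H-entry of rank $<r$. Its stages have the form $Q\cup S^{\alpha}$, where $S^{\alpha}$ is a set of entries of rank $\geq r$. They are correct, by the proof of Lemma \ref{lem:correct}.

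\begin{lemma}\label{lem:halt}
For each $Cr$, each $r\geq1$ and each class $Q$ defined with parameters, $\ZF$ proves: if $Q$ is a correct substitution whose entries have rank $<r$, then the $r$-process over $Q$ halts.
\end{lemma}
\begin{proof}
We use downward induction on $r$, outside the theory. If $r$ exceeds the ranks of the ground types to which the members of $Cr$ belong, the process halts at stage $0$.

Assume the lemma for $r+1$. Argue in $\ZF$, and suppose that the $r$-process $(Q\cup S^{\alpha})_{\alpha}$ does not halt. Call $\alpha$ {\it clean\/} if all entries of $S^{\alpha}$ have rank $r$.

The stage $0$ is clean. From a clean stage $\alpha$ on, the process follows the $(r+1)$-process over $Q\cup S^{\alpha}$ until the latter halts. Since the $r$-process does not halt, the H-entry at that point has rank exactly $r$, and so the next stage is clean. A limit of clean stages is clean. Hence the clean stages are unbounded.

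No entry of rank $r$ is ever erased. Therefore
\[
Q':=Q\cup\bigcup\{S^{\alpha}:\alpha\mbox{ is clean}\}
\]
is a substitution, and it contains every entry of rank $r$ that is ever added. It is correct, because its part of rank $<r$ is $Q$. By the induction hypothesis the $(r+1)$-process over $Q'$ halts. Let its stages be $(Q'\cup U^{\xi})_{\xi\leq\delta}$, and put
\[
D:=\bigcup_{\xi\leq\delta}D(Q'\cup U^{\xi}).
\]
$D$ is a set. By collection there is a clean $\alpha$ such that $Q\cup S^{\alpha}$ already contains all entries of $Q'$ on $D$. Then $Q\cup S^{\alpha}\cup U^{\xi}$ and $Q'\cup U^{\xi}$ have the same entries on $D$. For $\xi<\delta$ the H-entry of the latter has rank $>r$. Induction on $\xi$ now gives
\[
S^{\alpha+\xi}=S^{\alpha}\cup U^{\xi}\qquad(\xi\leq\delta).
\]

Since the $r$-process does not halt, $Q\cup S^{\alpha+\delta}$ has an H-entry $(p,v)$ of rank $\geq r$. This is also the H-entry of $Q'\cup U^{\delta}$, where the $(r+1)$-process halts. So its rank is $r$, and $(p,v)\in S^{\alpha+\delta+1}\subseteq Q'$. But Lemma \ref{lem:step}, applied to $Q'\cup U^{\delta}$, gives $p\notin dom(Q')$. This is a contradiction.
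\end{proof}

\begin{theorem}\label{th:upper}
The H-process for $Cr$ terminates, and $H(Cr)<\sigma$.
\end{theorem}
\begin{proof}
The H-process is the $1$-process over $\emptyset$, which can halt only at a solution. By Lemma \ref{lem:halt} its termination follows from some finite $\Gamma\subseteq\ZF$. Enlarge $\Gamma$ so that it also proves that values exist for the subexpressions of $Cr$ and of the formulas $F$ to whose ground types the members of $Cr$ belong.

Let $M$ be a transitive model of $\Gamma$ of height $h(\Gamma)$. For a substitution and parameters in $M$, these values are the same in $M$ as in the universe. This is seen by induction on the expression, since the variable of an abstract ranges over $\omega$. So the terminating process in $M$ is the real one, and $H(Cr)<h(\Gamma)\leq\sigma$.
\end{proof}

\section{Exact bounds: one critical formula}\label{sec:one}

In this section we show that one critical formula makes all number quantifiers available in a correct substitution.

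Let $\mu$ be the ground type $\eps x.(x\in X)$, which has rank $1$. Let $\mu_{S}:\mathcal{P}(\omega)\to\omega$ be its interpretation in $\M_{S}$. If $S$ is correct, then for every $Z\subseteq\omega$
\begin{equation}\label{eq:mu}
\mu_{S}(Z)=0\quad\mbox{or}\quad Z\neq\emptyset\mbox{ and }\mu_{S}(Z)=\min Z .
\end{equation}

\begin{definition}
{\rm For a formula $B$, which may have further free variables, put
\begin{eqnarray*}
g(k) & :\equiv & \mu\{x:x=k\}=k,\\
\first_{B}(k) & :\equiv & \mu\{x:x=k\lor(x<k\land B(x))\}=k,\\
\mu^{*}k.B & :\equiv & \mu\{k:\first_{B}(k)\land B(k)\}.
\end{eqnarray*}
Let
\[
c:\equiv\mu\{k:\first_{\lnot g}(k)\land\lnot g(k+1)\}.
\]
$K$ is the critical formula (\ref{eq:cr0}) belonging to $\mu$ with the witness $c+1$ and the argument $\{x:x=c+1\}$.}
\end{definition}

Under every substitution, $K$ is equivalent to $g(c+1)$.

An {\it arithmetical formula\/} is built from the formulas of Definition \ref{df:expr} by connectives and number quantifiers. We write $\forall$ as $\lnot\exists\lnot$. The quantifier free translation $A^{*}$ of an arithmetical formula $A$ leaves atomic formulas unchanged, commutes with the connectives, and satisfies
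\[
(\exists kB)^{*}:\equiv B^{*}(\mu^{*}k.B^{*}).
\]

\begin{lemma}\label{lem:key}
Let $S$ be correct. The following hold in $\M_{S}$ for all values of the free variables.
\begin{enumerate}
\item\label{lem:key.1} $\first_{B}(k)$ holds iff $g(k)$ holds and no $j<k$ satisfies $B$.
\item\label{lem:key.2} $K$ holds iff $g(k)$ holds for every $k$.
\item\label{lem:key.3} If $K$ holds, then $A^{*}$ is equivalent to $A$ for every arithmetical formula $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:key}.\ref{lem:key.1}.
Let $Z$ be the set denoted by the abstract in $\first_{B}(k)$. If some $j<k$ satisfies $B$, then both $0$ and $\min Z$ are less than $k$. So $\mu_{S}(Z)\neq k$ by (\ref{eq:mu}). Otherwise $Z=\{k\}$, and $\first_{B}(k)$ says the same as $g(k)$.

\ref{lem:key}.\ref{lem:key.2}.
If $g$ holds everywhere, then $g(c+1)$ holds. Otherwise let $b$ be the least number for which $g$ fails. By (\ref{eq:mu}) we have $g(0)$, so $b>0$. By the first part, $\first_{\lnot g}(k)$ holds iff $k<b$. Hence the abstract in $c$ denotes $\{b-1\}$. Since $g(b-1)$ holds, the value of $c$ is $b-1$. So $g(c+1)$ is false.

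\ref{lem:key}.\ref{lem:key.3}.
Let $B$ be quantifier free, and suppose that $k$ is the least number satisfying it. By the first two parts, the abstract in $\mu^{*}k.B$ denotes $\{k\}$, and the term has the value $k$. So $\exists kB$ implies $B(\mu^{*}k.B)$. The converse is trivial. Now use induction on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}.\ref{th:finite.1}]
Let $S$ be a correct solution of $K$. Then $\mu_{S}(\{k\})=k$ for all $k$, while $\mu_{S}(\emptyset)=0$. So $\mu_{S}$ is discontinuous at $\emptyset$.

For a sentence $A$ of first order arithmetic, $A^{*}$ is a propositional combination of equations and inequalities between closed number terms. By Lemma \ref{lem:key}.\ref{lem:key.3}, the values of these terms decide $A$.
\end{proof}

The same argument describes the H-process for $K$. We have
\[
S^{n}=\{(\mu(\{k\}),k):1\leq k\leq n\},
\]
and $H(K)=\omega$.

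The minimality in the definition of correctness is needed for this formula. The substitution with the three entries $\{1\}\mapsto1$, $\{3\}\mapsto3$, $\{2,3\}\mapsto3$ gives the abstract in $c$ the value $\{1,3\}$. It therefore gives $c$ the value $0$ and solves $K$.

On the other hand, correctness can be dropped altogether if formulas may contain bounded quantifiers. In that case define $\first_{B}(k)$ as $g(k)\land\forall j<k\,\lnot B(j)$, and add the critical formula for $\mu$ with the witness $0$ and the argument $\{x:x=0\}$, which gives $g(0)$. The proof of Lemma \ref{lem:key} then applies to every solution of these two formulas.

\section{Exact bounds: full analysis}\label{sec:lower}

A solution gives us the arithmetical part of what has been proved. To get well-foundedness as well, we use the order in which the process makes its entries.

Let $e$ be the ground type $\eps y.(y=1)$ with the dummy parameters $m,X$. It has rank $1$. In a correct substitution, $e(m,X)$ has the value $1$ if it has an entry, and $0$ otherwise. We think of such an entry as a mark on $m$.

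\subsection{Critical formulas from proofs}

Regard each abstract as a function symbol applied to its free variables. We then have a two sorted first order language, and each $\M_{S}$ is a structure for it. Let $\Ae$ be the theory in this language with the following axioms:
\begin{enumerate}
\item all universal sentences which are true in every $\M_{S}$;
\item the universal closures of all critical formulas which do not belong to $e$.
\end{enumerate}
The symbol $e$ may occur anywhere in these axioms. We only leave out its own critical formulas.

\begin{lemma}\label{lem:theory}
\begin{enumerate}
\item\label{lem:theory.1} $\Ae$ contains $\Ztwo$. If $\Ae\vdash\exists X\varphi(X)$ and $\varphi$ has no other free variables, then $\Ae\vdash\varphi(C)$ for some closed set term $C$.
\item\label{lem:theory.2} $\Ae\vdash A\leftrightarrow A^{*}$ for every arithmetical formula $A$.
\item\label{lem:theory.3} If $\Ae$ proves a closed quantifier free formula $\theta$, then there is a finite set of closed critical formulas, none belonging to $e$, all of whose solutions satisfy $\theta$.
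\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:theory}.\ref{lem:theory.1}.
For quantifier free $F$ the critical formulas give
\[
\exists\xi F(\xi,\vec z)\leftrightarrow F(\eps_{F}(\vec z),\vec z).
\]
If $\eps_{F}$ happens to be $e$, use $F\land F$ instead of $F$. So every formula is equivalent to a quantifier free one, and the term $C$ exists.

The equivalences $x\in\{x:A\}\leftrightarrow A$ are axioms of the first group. Hence comprehension holds for all formulas. The least number principle follows from (\ref{eq:cr0}). The basic axioms of arithmetic and $x\neq0\to x=(x\dotminus1)+1$ are also in the first group, and so induction follows.

\ref{lem:theory}.\ref{lem:theory.2}.
$\Ae$ proves that $\mu(X)$ is the least element of each nonempty $X$. Hence it proves $\first_{B}(k)\leftrightarrow\forall j<k\,\lnot B(j)$, and therefore $\exists kB\leftrightarrow B(\mu^{*}k.B)$. Use induction on $A$.

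\ref{lem:theory}.\ref{lem:theory.3}.
The axioms are universal. By Herbrand's theorem, $\theta$ is a logical consequence of finitely many closed instances of them. The instances from the first group hold in every $\M_{S}$. Those from the second group are closed critical formulas which do not belong to $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}.\ref{th:finite.2}]
The statement that a non-hyperarithmetical set exists is $\Sigma^{1}_{1}$ and is provable in $\Ztwo$. Coding its two existential quantifiers into one, we get an arithmetical formula $P(X)$ of $\Ztwo$ such that $\Ztwo\vdash\exists XP(X)$ and no hyperarithmetical set satisfies $P$.

By Lemma \ref{lem:theory} there are a closed term $C$ and finitely many critical formulas whose solutions satisfy $P^{*}(C)$. Add $K$ to them. If $S$ is a correct solution, then $|C|_{S}$ satisfies $P$ by Lemma \ref{lem:key}.\ref{lem:key.3}. Moreover $n\in|C|_{S}$ iff the closed term $\mu\{x:x=1\land\bar n\in C\}$ has the value $1$, where $\bar n$ is the numeral for $n$. So the values of the closed number terms compute a non-hyperarithmetical set.
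\end{proof}

\subsection{Well-founded parts}

Write $n\prec_{X}m$ for $(n+m)\cdot(n+m)+n\in X$. Every binary relation on $\omega$ has the form $\prec_{X}$. Let $\WF(X)$ be the formula
\[
\forall Y\bigl(\forall m(\forall n(n\prec_{X}m\to n\in Y)\to m\in Y)\to\forall m\,(m\in Y)\bigr).
\]

\begin{definition}
{\rm For a closed set term $C$ put
\begin{eqnarray*}
B_{C}(m) & :\equiv & e(m,C)\neq1\ \land\ \forall n\,(n\prec_{C}m\to e(n,C)=1),\\
d & :\equiv & \mu^{*}m.B_{C}^{*},\\
t & :\equiv & \mu\{x:x=1\land K\land B_{C}^{*}(d)\}.
\end{eqnarray*}
$L_{C}$ is the following critical formula belonging to $e$:
\[
t=1\ \to\ e(d,C)\leq t\ \land\ e(d,C)=1 .
\]}
\end{definition}

Thus $B_{C}(m)$ says that $m$ is unmarked although all its predecessors are marked. The formula $K$ is put inside $t$ so that $L_{C}$ can be false only when the translation $*$ is reliable.

\begin{lemma}\label{lem:mark}
Suppose that $Cr$ contains $K$ and $L_{C}$, and no other formula belonging to $e$. Let $H=H(Cr)$, $S=S^{H}$ and $X=|C|_{S}$. Then $S\models\lnot\exists mB_{C}(m)$. The set
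\[
W:=\{m:S\models e(m,X)=1\}
\]
is the well-founded part of $\prec_{X}$, and each of its elements has $\prec_{X}$-rank less than $H$.
\end{lemma}
\begin{proof}
First, for every correct substitution $S'$,
\begin{equation}\label{eq:t}
S'\models t=1\quad\mbox{iff}\quad S'\models K\land B_{C}(d).
\end{equation}
Indeed, if $K\land B_{C}^{*}(d)$ is false, then the abstract in $t$ is empty and $t$ has the value $0$. If it is true, then the abstract denotes $\{1\}$, and $t$ has the value $1$ by Lemma \ref{lem:key}.\ref{lem:key.2}. In the presence of $K$, Lemma \ref{lem:key}.\ref{lem:key.3} lets us replace $B_{C}^{*}$ by $B_{C}$.

The final substitution $S$ is correct and satisfies $K$ and $L_{C}$. Suppose $S\models\exists mB_{C}(m)$. Then $S\models B_{C}(d)$ by Lemma \ref{lem:key}.\ref{lem:key.3}. So (\ref{eq:t}) and $L_{C}$ give $S\models e(d,C)=1$, contrary to $B_{C}(d)$. Hence $S\models\lnot\exists mB_{C}(m)$. This means that $W$ contains every number all of whose $\prec_{X}$-predecessors are in $W$. So $W$ includes the well-founded part.

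Entries of rank $1$ are never erased. Hence for each $m\in W$ there is a unique $\alpha(m)<H$ such that $(e(m,X),1)$ is the H-entry of $S^{\alpha(m)}$. The false formula chosen at that stage is $L_{C}$. So under $S^{\alpha(m)}$ the terms $t$, $d$ and $C$ have the values $1$, $m$ and $X$. By (\ref{eq:t}) and Lemma \ref{lem:correct}, $e(n,X)$ already has an entry in $S^{\alpha(m)}$ for each $n\prec_{X}m$. Therefore
\[
m\in W\mbox{ and }n\prec_{X}m\quad\mbox{imply}\quad n\in W\mbox{ and }\alpha(n)<\alpha(m).
\]
Thus $W$ is included in the well-founded part, and the rank of $m\in W$ is at most $\alpha(m)$.
\end{proof}

\begin{cor}
There are two critical formulas, containing only number valued ground types of rank $1$, whose H-process has length at least $\omega_{1}^{CK}$.
\end{cor}
\begin{proof}
Let $R$ be a formula of first order arithmetic defining a set $X$ such that $\prec_{X}$ is a recursive relation whose well-founded part has height $\omega_{1}^{CK}$. Take $K$ and $L_{C}$ for $C=\{z:R^{*}(z)\}$. Under the final substitution $C$ denotes $X$, by Lemma \ref{lem:key}.\ref{lem:key.3}. Apply Lemma \ref{lem:mark}.
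\end{proof}

\subsection{The lower bound}

By Kleene's normal form theorem, every $\Sigma^{1}_{2}$-sentence can be brought into the form considered in the next theorem.

\begin{theorem}\label{th:witness}
Let $P(X)$ be an arithmetical formula of $\Ztwo$ with no other free variables, and suppose
\[
\Ztwo\vdash\exists X\,(P(X)\land\WF(X)).
\]
Then there are a finite sequence $Cr$ of critical formulas and a closed set term $C$ with the following property. If $X$ is the value of $C$ at the end of the H-process for $Cr$, then $P(X)$ is true, $\prec_{X}$ is well-founded, and every number has $\prec_{X}$-rank less than $H(Cr)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:theory}.\ref{lem:theory.1} there is a closed term $C$ such that $\Ae\vdash P(C)\land\WF(C)$. Instantiate $Y$ in $\WF(C)$ by $\{m:e(m,C)=1\}$. It follows that $\Ae$ proves the arithmetical sentence
\[
A:\equiv\ P(C)\land\bigl(\lnot\exists mB_{C}(m)\to\forall m\,(e(m,C)=1)\bigr).
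\]
By Lemma \ref{lem:theory}.\ref{lem:theory.2} it proves $A^{*}$. By Lemma \ref{lem:theory}.\ref{lem:theory.3} there is a finite set $Cr_{0}$ of critical formulas, none belonging to $e$, whose solutions satisfy $A^{*}$. Let $Cr$ list $Cr_{0}$, $K$ and $L_{C}$ in any order.

The process for $Cr$ terminates by Theorem \ref{th:upper}. Its last substitution $S$ is correct and satisfies $K$ and $A^{*}$. Hence $S\models A$ by Lemma \ref{lem:key}.\ref{lem:key.3}. So $P(X)$ is true for $X=|C|_{S}$.

By Lemma \ref{lem:mark} we have $S\models\lnot\exists mB_{C}(m)$. So the second conjunct of $A$ shows that the set $W$ of that lemma is all of $\omega$. The remaining assertions now follow from the lemma.
\end{proof}

We need the following standard facts. The first is proved by reflection in $L$, followed by a Skolem hull and a transitive collapse. The second follows from the interpretation of set theory in $\Ztwo$ by well-founded trees and constructible sets, together with Shoenfield's absoluteness theorem. See \cite[Chapter VII]{Sim}.

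\begin{fact}\label{fact}
\begin{enumerate}
\item For each finite $\Gamma\subseteq\ZF$, the theory $\ZF$ proves that $\Gamma$ has a countable transitive model.
\item Every $\Sigma^{1}_{2}$-sentence provable in $\ZF$ is provable in $\Ztwo$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{th:main}]
Termination and the upper bound are Theorem \ref{th:upper}. For the lower bound, let $\Gamma\subseteq\ZF$ be finite. We may assume that it contains the axioms of extensionality and infinity. Let $P(X)$ be the arithmetical formula saying that $(\omega,\prec_{X})$ satisfies $\Gamma$. By Fact \ref{fact},
\[
\Ztwo\vdash\exists X\,(P(X)\land\WF(X)).
\]
Take $Cr$ and $X$ from Theorem \ref{th:witness}. Then $(\omega,\prec_{X})$ is a well-founded model of $\Gamma$, and so it is isomorphic to a transitive model $M$ of $\Gamma$. Each ordinal in $M$ is the $\prec_{X}$-rank of the number corresponding to it, and is therefore less than $H(Cr)$. Hence $h(\Gamma)\leq H(Cr)$.

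Since $\Gamma$ was arbitrary, the supremum of the ordinals $H(Cr)$ is $\sigma$.
\end{proof}

\end{document}
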